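\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Infinite partial geometries with finite lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a partial geometry with parameters $(s,\alpha)$, every line has $s+1$ points, and every point off a line is collinear with exactly $\alpha$ of them. For $\alpha<s$ there are only finitely many finite geometries with given parameters. Whether there are infinite ones is, for $\alpha=1$, Tits' question on generalized quadrangles. We study the remaining range $2\leq\alpha<s$. We show that infinite geometries exist whenever $s\geq 5$, and that every geometry with parameters $(3,2)$ is finite. This decides all pairs in the range except $(4,2)$ and $(4,3)$.
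\end{abstract}

\maketitle

\section{Introduction}

Partial geometries were introduced by Bose \cite{Bose} as a common generalization of several kinds of designs. Each line has $s+1$ points, and each point off a line is collinear with exactly $\alpha$ points on it. The case $\alpha=s+1$ gives the Steiner systems, and the case $\alpha=s$ gives the transversal designs. In both cases there are arbitrarily large finite examples for every $s$ (for Steiner systems, see \cite{Wilson}). By compactness, there are also infinite examples with the same finite lines.

No such argument is available when $\alpha<s$. Neumaier \cite{Neumaier} showed that if a finite partial geometry with $\alpha<s$ has $t+1$ lines through each point, then
\[
t\leq (s+1-\alpha)^2(2\alpha-1).
\]
So the size of a line bounds the size of the geometry. The proof uses eigenvalues, and it needs the geometry to be finite from the start. One would like to know whether that hypothesis can be dropped.

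\begin{question}\label{q:main}
For which integers $1\leq\alpha<s$ is there an infinite partial geometry with parameters $(s,\alpha)$?
\end{question}

The geometries with $\alpha=1$ are the generalized quadrangles. Here Neumaier's bound is Higman's inequality $t\leq s^2$, and Question~\ref{q:main} is a well-known question of Tits (see \cite{VM}). Setting aside grids, Cameron \cite{Cameron} proved finiteness for $s=2$, Brouwer \cite{Brouwer} for $s=3$, and Cherlin \cite{Cherlin} for $s=4$. These are the closest earlier results that I know of. I have not found the question answered for any pair with $\alpha\geq 2$, and those pairs are the subject of this paper.

The main result, Theorem~\ref{thm:exist}, is that an infinite geometry exists whenever $s\geq 5$ and $2\leq\alpha<s$. Its collinearity graph can be made to contain any countable graph as an induced subgraph. Some lower bound on $s$ is necessary: Theorem~\ref{thm:finite} shows that every geometry with parameters $(3,2)$ is finite. The classification is not complete, since I have not been able to decide the pairs $(4,2)$ and $(4,3)$. The case $\alpha=1$ is not treated here.

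The construction is a relative of the free constructions of Hall \cite{Hall} and Tits \cite{Tits}. Those supply a missing incidence by putting a new point on an old line, which cannot be done if lines are to stay finite. Instead, I decide at every stage which pairs of points will eventually be collinear, and add lines whole. A new line poses one matrix completion problem for each old line. Since each line is attached to the earlier structure at only two points, these problems can be solved one after another. The finiteness proof uses Ramsey's theorem to make a family of lines homogeneous, following Cherlin's use of indiscernibles in \cite{Cherlin}.

Section~\ref{sec:prelim} collects definitions and two classical tools. The construction is in Section~\ref{sec:construction}, and lines with four points are treated in Section~\ref{sec:four}.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
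A \emph{partial geometry with parameters $(s,\alpha)$} is a set of points together with a nonempty family of subsets, called lines, such that:
\begin{enumerate}
\item Every line has exactly $s+1$ points.
\item Two distinct points lie on at most one line.
\item Every point off a line $L$ is collinear with exactly $\alpha$ points of $L$.
\end{enumerate}
\end{definition}

For distinct points $x$ and $y$, I write $x\sim y$ if they are collinear and $x\not\sim y$ if they are not. Collinear points are also called \emph{adjacent}, or \emph{neighbors}, and the line through them is $xy$. The usual definition asks for the same number of lines through every point. In our range this is automatic.

\begin{lemma}\label{lem:degree}
If $\alpha\geq 2$, then all points lie on the same number of lines. If the geometry is infinite, this number is its cardinality.
\end{lemma}
\begin{proof}
Let $d(x)$ be the number of lines through $x$. If $x\not\sim y$, then $x$ and $y$ have $\alpha\, d(x)$ common neighbors. If $x\sim y$, they have $(\alpha-1)(d(x)-1)$ common neighbors off $xy$. In either case $d(x)=d(y)$ by symmetry. The second statement follows because every point is adjacent to some point of a fixed line, and lines are finite.
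\end{proof}

All matrices below have entries $0$ and $1$.

\begin{theorem}[Gale \cite{Gale}, Ryser \cite{Ryser}]\label{thm:GR}
Let $r_1\geq\dots\geq r_m$ and $c_1,\dots,c_N$ be nonnegative integers with $\sum_i r_i=\sum_j c_j$. There is an $m\times N$ matrix with row sums $r_i$ and column sums $c_j$ if and only if, for all $1\leq k\leq m$,
\[
\sum_{i=1}^k r_i\leq\sum_{j=1}^N\min(c_j,k).
\]
\end{theorem}

\begin{corollary}\label{cor:GR}
Such a matrix exists in each of the following cases:
\begin{enumerate}
\item $r_1-r_m\leq 1$, and $c_j\leq m$ for all $j$.
\item All $r_i$ and $c_j$ are at most $2$, and either $r_1\leq 1$ or at least two of the $c_j$ are positive.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), run through the rows cyclically, giving the first $c_1$ rows a $1$ in column $1$, the next $c_2$ rows a $1$ in column $2$, and so on. The resulting row sums differ by at most $1$ and have the correct total, so they are a permutation of the $r_i$. For (2), the hypothesis gives the inequality for $k=1$. For $k\geq 2$, the right side is the whole sum.
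\end{proof}

Besides Ramsey's theorem, I will use its product version \cite[Section 5.1]{GRS}.

\begin{theorem}\label{thm:product}
For all $m$ and $c$ there is $M$ with the following property. Suppose the pairs $(P,Q)$ of $2$-element subsets of $\{1,\dots,M\}$ are colored with $c$ colors. Then there are $m$-element sets $I$ and $J$ such that all pairs with $P\subseteq I$ and $Q\subseteq J$ have the same color.
\end{theorem}

\section{Lines with at least six points}\label{sec:construction}

In this section, $s\geq 5$ and $2\leq\alpha<s$. Put $n=s+1$, so that $n\geq 6$ and $2\leq\alpha\leq n-2$.

\subsection{Configurations}

\begin{definition}
A \emph{configuration} is a graph together with a family of $n$-element cliques, called lines, such that two lines share at most one vertex, and every vertex off a line has exactly $\alpha$ neighbors on it. An edge is \emph{free} if it is contained in no line.
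\end{definition}

Any graph, with the empty family of lines, is a configuration. A configuration with at least one line and no free edges is a partial geometry.

\begin{definition}
To \emph{add a line} through a free edge $pp'$ is to adjoin a set $X$ of $n-2$ new vertices and the line $L=\{p,p'\}\cup X$, in such a way that the result is a configuration and adjacency between old vertices is unchanged. The vertices $p$ and $p'$ are the \emph{parents} of $L$, and the vertices in $X$ are its \emph{children}.

A configuration is \emph{constructible} if it is obtained from a graph without lines by adding finitely many lines in succession. The vertices of that graph are called \emph{initial}.
\end{definition}

So in a constructible configuration, every vertex is either initial or a child of exactly one line, and the parents of a line are initial or children of earlier lines.

\subsection{Completing matrices}

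A \emph{frame} is an $n\times n$ array in which just the first two rows and the first two columns have been filled in, each of these four having sum $\alpha$. A \emph{completion} is a matrix extending the frame in which all row and column sums are $\alpha$.

Let $N=n-2\geq 4$. To complete a frame is to find an $N\times N$ matrix with certain row sums $r_i$ and column sums $c_j$, all lying in $\{\alpha-2,\alpha-1,\alpha\}$. If the $2\times 2$ corner of the frame contains $e$ ones, then
\begin{equation}\label{eq:total}
\sum_i r_i=\sum_j c_j=(N-2)\alpha+e.
\end{equation}

\begin{lemma}\label{lem:frame}
Every frame has a completion.
\end{lemma}
\begin{proof}
Exchanging $0$ and $1$ replaces $\alpha$ by $n-\alpha$, so we may assume $\alpha\leq n/2$. Put the $r_i$ in decreasing order. We check the inequalities of Theorem~\ref{thm:GR}. For $k\geq\alpha$, the right side is the whole sum. For $k\leq\alpha-2$, the right side is $kN\geq k\alpha$.

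This leaves $k=\alpha-1$. Let $b$ be the number of $j$ with $c_j=\alpha-2$. Each such column has a $1$ in the first row of the frame, so $b\leq\alpha$. The right side is $(\alpha-1)N-b$ and the left side is at most $(\alpha-1)\alpha$, so it is enough that
\[
(\alpha-1)(N-\alpha)\geq b.
\]
This holds if $N-\alpha\geq 2$. Since $\alpha\leq (N+2)/2$, the only other possibility is $N=4$ and $\alpha=3$, and then it holds unless $b=3$. In that last case, the $c_j$ are $1,1,1,3$. The four numbers $r_i$ are positive and sum to $6$, so $r_1+r_2\leq 4$, while the right side is $5$.
\end{proof}

When $\alpha=2$, a little more control is needed. Call one of the last $N$ rows of a frame \emph{single} if it has exactly one $1$ in the first two columns. In a completion, a single row has exactly one further $1$. The column of that entry is the \emph{target} of the row.

\begin{lemma}\label{lem:targets}
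Let $\alpha=2$. Every frame has a completion meeting any one of the following requirements:
\begin{enumerate}
\item The target of a given single row is not a given column.
\item The targets of two given single rows are different.
\item For two given single rows and two different given columns, the target of the first row is not the first column, and the target of the second row is not the second column.
\end{enumerate}
\end{lemma}
\begin{proof}
All $r_i$ and $c_j$ are at most $2$, and by \eqref{eq:total} their common total is at least $4$. In particular, at least two $c_j$ are positive. In each case we choose the targets, lower the corresponding $c_j$ by $1$, and fill in the other rows by Corollary~\ref{cor:GR}(2).

For (1), choose any permitted column with $c_j>0$. The remaining total is at least $3$, so at least two columns remain positive.

For (2), choose two columns with the largest values of $c_j$. The corollary could fail to apply only if some row needs two ones and only one column remains positive. That column would still need two ones, so it was not chosen. But then both chosen columns had $c_j=2$, and they remain positive as well.

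For (3), take a completion as in (2). If it does not meet the requirement, exchange the two targets.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:extend}
In a constructible configuration, a line can be added through any free edge.
\end{proposition}
\begin{proof}
Let $pp'$ be the free edge, let $X$ be a set of $N$ new vertices, and make $L=\{p,p'\}\cup X$ a clique. Since $pp'$ is free, $L$ meets each old line in at most one vertex. For each old vertex $z\notin\{p,p'\}$, we must choose the neighbors of $z$ in $X$, so that:
\begin{enumerate}
\item[(a)] Each such $z$ has exactly $\alpha$ neighbors on $L$.
\item[(b)] Each $x\in X$ has exactly $\alpha$ neighbors on each old line.
\end{enumerate}

Begin with the initial vertices. Each needs $\alpha-2$, $\alpha-1$, or $\alpha$ neighbors in $X$, which is possible since $2\leq\alpha\leq N$. Then go through the old lines in the order in which they were added. When we reach a line $M$, the choices for its parents have been made. We make the choices for its children, so that (a) holds for them and (b) holds for $M$. Later choices do not affect either property.

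\emph{Case 1: $M$ contains neither $p$ nor $p'$.} Consider the adjacency matrix with rows indexed by $M$ and columns indexed by $L$. The known entries are the rows of the two parents and the columns of $p$ and $p'$. These form a frame, and we use a completion given by Lemma~\ref{lem:frame}.

\emph{Case 2: $M$ contains $p$.} (The case of $p'$ is symmetric.) Since $p$ is adjacent to all other vertices of $M$ and of $L$, we need a matrix indexed by $(M\setminus\{p\})\times(L\setminus\{p\})$ with all row and column sums $\alpha-1$. The column of $p'$ is known. So are the rows of the $h$ parents of $M$ other than $p$, where $h$ is $1$ or $2$. Each known row or column has sum $\alpha-1$.

The unknown block has $n-1-h\geq n-3$ rows. Its required row sums are $\alpha-2$ or $\alpha-1$. Its required column sums lie between $\alpha-1-h$ and $\alpha-1$, and $\alpha-1\leq n-3$. Both add up to $(n-2-h)(\alpha-1)+e'$, where $e'$ is the number of these $h$ parents adjacent to $p'$. So Corollary~\ref{cor:GR}(1) supplies the block, provided that no required column sum is negative. This finishes the proof when $\alpha\geq 3$.

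When $\alpha=2$, a negative sum occurs only if $p$ is a child of $M$ and the two parents of $M$ have been given a common neighbor in $X$. We prevent this by looking ahead.

If one of these parents is adjacent to $p'$, it gets no neighbor in $X$, and there is no danger. Otherwise, call the two parents the \emph{critical pair} of $p$. Each of them gets exactly one neighbor in $X$, and we need these neighbors to differ. Define the critical pair of $p'$ in the same way. There are at most two critical pairs. They are disjoint, because each of their members is adjacent to just one of $p$ and $p'$.

Suppose a member $y$ of the critical pair of $p$ is a child of a line $M'$. Then $M'\neq M$. Now $p\notin M'$, because $y$ and $p$ already lie on $M$, and $p'\notin M'$, because $y$ is not adjacent to $p'$. So $M'$ falls under Case 1, and $y$ is a single row of its frame. The other member of the pair does not lie on $M'$, since it too lies on $M$. The same remarks apply to $p'$.

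Give distinct neighbors to all initial vertices that belong to critical pairs. This is possible since $N\geq 4$, and it takes care of any pair with two initial members. Every other pair has an \emph{early} and a \emph{late} member, according to when their neighbors are chosen.

If no line has two late members among its children, use Lemma~\ref{lem:targets}(1) to make each late member avoid the neighbor of its partner. Otherwise, both late members are children of one line $M'$. In that case, first arrange that the two early members get different neighbors:
\begin{itemize}
\item If both are initial, this has been done.
\item If they are children of the same line, use Lemma~\ref{lem:targets}(2).
\item Otherwise, apply Lemma~\ref{lem:targets}(1) to the one that is treated later.
\end{itemize}
Then use Lemma~\ref{lem:targets}(3) at $M'$. No frame has received more than one requirement, so all of the choices can be made.
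\end{proof}

\begin{theorem}\label{thm:exist}
Let $s\geq 5$ and $2\leq\alpha<s$. Every countable graph is an induced subgraph of the collinearity graph of a countably infinite partial geometry with parameters $(s,\alpha)$. For every infinite cardinal $\kappa$, there is a partial geometry with these parameters and with exactly $\kappa$ lines through each point.
\end{theorem}
\begin{proof}
Enlarge the given graph so that it is countably infinite and has an edge, and view it as a configuration without lines. Apply Proposition~\ref{prop:extend} repeatedly. Each stage has countably many edges, so we can schedule the steps in such a way that every edge that ever appears is eventually contained in a line.

Neither a line nor the adjacency between two vertices changes after it is introduced. So the union of the chain is a configuration without free edges, in which the original graph is induced. It is the required partial geometry.

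The axioms of a partial geometry with parameters $(s,\alpha)$ are first-order. By the L\"owenheim--Skolem theorem there is one of cardinality $\kappa$, and Lemma~\ref{lem:degree} gives the number of lines through a point.
\end{proof}

\begin{remark}\label{rem:four}
Lemma~\ref{lem:frame} fails for $s=4$. For $\alpha=2$, the first two rows can both be $(0,0,1,1,0)$, and the first two columns can be the same. The remaining $3\times 3$ block would then need row sums $(0,0,2)$ and column sums $(0,0,2)$, which is impossible. Exchanging $0$ and $1$ gives an example for $\alpha=3$.
\end{remark}

\section{Lines with four points}\label{sec:four}

For $s=3$, the only value of $\alpha$ in our range is $2$. In this section we work in a partial geometry with parameters $(3,2)$. If $x\sim y$, the other two points of the line $xy$ are its \emph{spare points}. Note that if two distinct lines meet in a point, then adjacency matches the other three points of one bijectively with those of the other.

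Everything rests on the following constraint, which comes from another frame without a completion.

\begin{lemma}\label{lem:twolines}
Let $\{c,d,u,v\}$ and $\{c',d',u',v'\}$ be lines with
\[
c\sim d',\qquad d\sim c',\qquad c\not\sim c',\qquad d\not\sim d'.
\]
If $u$ is adjacent to $c'$ and $d'$, and $u'$ is adjacent to $c$ and $d$, then $u=u'$.
\end{lemma}
\begin{proof}
Suppose the lines are disjoint. The neighbors of $c'$ on the first line are $d$ and $u$, and those of $d'$ are $c$ and $u$. So $v$ is adjacent to neither $c'$ nor $d'$, and hence $v\sim u'$. Then $u'$ has three neighbors $c,d,v$ on the first line, a contradiction.

So the lines meet in a point $w$, and they are distinct since $c\not\sim c'$. The point $w$ is none of $c,d,c',d'$, as each of these has a non-neighbor on the other line. If $u\neq w$, then $u$ is off the second line and has three neighbors $c',d',w$ on it. Thus $u=w$, and likewise $u'=w$.
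\end{proof}

\subsection{Cliques}

\begin{lemma}\label{lem:clique}
There is no set of $37$ pairwise collinear points.
\end{lemma}
\begin{proof}
The lines spanned by at most six points contain at most $6+2\binom{6}{2}=36$ points. So a clique of size $37$ contains a set $K$ of seven points, no three on a line. Call the lines spanned by pairs from $K$ the \emph{$K$-lines}. For distinct $x,y,z,w\in K$, we have:
\begin{enumerate}
\item[(i)] The only neighbors in $K$ of a spare point of $xz$ are $x$ and $z$.
\item[(ii)] Each spare point of $xz$ is adjacent to both spare points of $yw$.
\item[(iii)] Adjacency matches the spare points of $xz$ bijectively with those of $xy$.
\end{enumerate}
Indeed, (i) holds because every other point of $K$ is already adjacent to $x$ and $z$. Then (ii) follows from (i), and (iii) holds because $z$ is matched with $y$.

Let $c$ be a spare point of $xz$ and $d$ a spare point of $yw$, and write $cd=\{c,d,u,v\}$. By (i), no point of $K$ lies on $cd$, and the three remaining points of $K$ are adjacent to both $u$ and $v$. So, by (i) again, $c$ and $d$ are the only points of $cd$ that lie on $K$-lines.

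The lines $cd$ and $xz$ meet in $c$, and $d$ is matched with the other spare point of $xz$. So $x$ and $z$ are matched with $u$ and $v$ in some order. The same is true of $y$ and $w$. Thus $x$ shares its neighbor in $\{u,v\}$ with exactly one of $y$ and $w$. Say that $(c,d)$ is \emph{aligned with $xy$} or \emph{aligned with $xw$} accordingly.

\emph{Claim 1. The pair $(c,d)$ is aligned with $xy$ if and only if $c$ and $d$ are adjacent to different spare points of $xy$. The same holds with $xw$ in place of $xy$.}

Suppose $v$ is adjacent to $x$ and $y$. Then $u$ is adjacent to neither, so it is adjacent to both spare points of $xy$. Each of these has only one more neighbor on $cd$, so $c$ and $d$ are adjacent to different ones. This proves the forward implication, for both lines.

Now let $\bar d$ be the other spare point of $yw$. By (iii), $d$ and $\bar d$ are adjacent to different spare points of $xy$, and also of $xw$. So $(c,d)$ and $(c,\bar d)$ cannot both be aligned with $xy$, nor both with $xw$. One is therefore aligned with each line, and the converse follows.

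From now on, fix $x$ and $y$, and let $E$ be the set of spare points of $xy$. Call $z\in K\setminus\{x,y\}$ \emph{positive} if there are pairwise adjacent spare points of $xy$, $xz$, and $yz$. In that case, by (iii), the other three spare points of these lines are pairwise adjacent too.

\emph{Claim 2. Let $z,z'\in K\setminus\{x,y\}$ be distinct, and let $c\not\sim c'$ be spare points of $xz$ and $xz'$. Then $c$ and $c'$ have the same neighbor in $E$ if and only if $z'$ is positive.}

Let $d$ be the spare point of $yz'$ adjacent to $c'$. Then $c$ and $d$ are adjacent to different spare points of $xz'$. By Claim 1, the pair $(c,d)$ is aligned with $xz'$, and hence not with $xy$. So $c$ and $d$ have the same neighbor in $E$. Finally, $c'$ and $d$ have the same neighbor in $E$ exactly when $z'$ is positive. This proves the claim.

Exchanging the roles of $z$ and $z'$ in Claim 2 shows that either all points of $K\setminus\{x,y\}$ are positive or none is. Since positivity is symmetric in $x$ and $y$, the claim also holds for lines through $y$.

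When $(c,d)$ is aligned with $xy$, let $u(c,d)$ be the spare point of $cd$ adjacent to neither $x$ nor $y$.

\emph{Claim 3. Let $c$ and $d$ be spare points of $xz$ and $yw$, with $(c,d)$ aligned with $xy$. If $z'\in K\setminus\{x,y,z,w\}$ and $c'$ is the spare point of $xz'$ not adjacent to $c$, then $c'\sim u(c,d)$.}

The other spare point $v$ of $cd$ is adjacent to $x$ and $z'$, so it is not adjacent to $c'$. Hence the two neighbors of $c'$ on $cd$ are $d$ and $u(c,d)$. The symmetric statement holds for lines through $y$.

To finish, write $K=\{x,y,z,w,z',w',w''\}$. Choose spare points $c$ of $xz$ and $d$ of $yw$ so that $(c,d)$ is aligned with $xy$. Choose spare points $c'$, $d'$, $d''$ of $xz'$, $yw'$, $yw''$, respectively, with $c'\not\sim c$, $d'\not\sim d$, and $d''\not\sim d$.

By Claim 2, the points $c$ and $c'$ have the same neighbor in $E$ if and only if $d$ and $d'$ do. So by Claim 1, the pair $(c',d')$ is aligned with $xy$. By Claim 3, $u(c,d)$ is adjacent to $c'$ and $d'$, and $u(c',d')$ is adjacent to $c$ and $d$. Also $c\sim d'$ and $d\sim c'$ by (ii). Lemma~\ref{lem:twolines} now gives $u(c,d)=u(c',d')$.

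In the same way, $u(c,d)=u(c',d'')$. So the lines $c'd'$ and $c'd''$ share two points, and they coincide. But $c'$ and $d'$ are the only points of $c'd'$ on $K$-lines, and $d''$ is a third.
\end{proof}

\subsection{Finiteness}

\begin{theorem}\label{thm:finite}
Every partial geometry with parameters $(3,2)$ is finite.
\end{theorem}
\begin{proof}
Suppose not. By Lemma~\ref{lem:degree}, there are infinitely many lines $L_1,L_2,\dots$ through a point $p$. Label the other three points of each with $0,1,2$. For $i<j$, the matching from $L_i$ to $L_j$ is a permutation of the labels. By Ramsey's theorem, we may assume that it is always the same permutation $\sigma$.

A fixed point of $\sigma$ would give an infinite clique, so by Lemma~\ref{lem:clique} there is none. Relabel so that $\sigma(0)=1$. Given $M$, let $a_1,\dots,a_M$ be the points labeled $0$ on the first $M$ lines, and let $b_1,\dots,b_M$ be the points labeled $1$ on the next $M$ lines. Then $a_i\sim b_j$ for all $i$ and $j$, while $a_i\not\sim a_k$ and $b_j\not\sim b_l$ for $i\neq k$ and $j\neq l$.

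Name the spare points of the line $a_ib_j$ as $r^0_{ij}$ and $r^1_{ij}$. For $k\neq i$, the point $a_k$ is adjacent to $b_j$ and not to $a_i$, so it is adjacent to exactly one of these spare points. The same holds for $b_l$ with $l\neq j$.

Color the pair $(\{i<k\},\{j<l\})$ by recording which spare point of $a_ib_j$ is adjacent to $a_k$, which is adjacent to $b_l$, which spare point of $a_kb_j$ is adjacent to $a_i$, and which spare point of $a_ib_l$ is adjacent to $b_j$. Take $M$ large, apply Theorem~\ref{thm:product} with $m=38$, and discard the last element of each of the two homogeneous sets. After renumbering, the indices run from $1$ to $37$, and there are $\varepsilon_+,\varepsilon_-,\delta_+,\delta_-\in\{0,1\}$ such that
\begin{align*}
a_k&\sim r_{ij}^{\varepsilon_+}\ \text{ if } k>i, & a_k&\sim r_{ij}^{\varepsilon_-}\ \text{ if } k<i,\\
b_l&\sim r_{ij}^{\delta_+}\ \text{ if } l>j, & b_l&\sim r_{ij}^{\delta_-}\ \text{ if } l<j.
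\end{align*}

Suppose $\varepsilon_+=\varepsilon_-=\varepsilon$. For $i\neq k$, the lines $a_ib_1$ and $a_kb_1$ meet in $b_1$. Their matching pairs $a_i$ with $r_{k1}^{\varepsilon}$ and $r_{i1}^{\varepsilon}$ with $a_k$, so it pairs $r_{i1}^{1-\varepsilon}$ with $r_{k1}^{1-\varepsilon}$. This gives $37$ pairwise collinear points, contrary to Lemma~\ref{lem:clique}. Hence $\varepsilon_+\neq\varepsilon_-$, and similarly $\delta_+\neq\delta_-$. Reversing the order of the $b_j$ if necessary, we may assume that $\varepsilon_+=\delta_+$ and $\varepsilon_-=\delta_-$.

Let $u=r_{11}^{\varepsilon_+}$, and let $l\in\{2,3\}$. Then $u$ is adjacent to $a_2$ and $b_l$, and $r_{2l}^{\varepsilon_-}$ is adjacent to $a_1$ and $b_1$. Lemma~\ref{lem:twolines}, with $(c,d,c',d')=(a_1,b_1,a_2,b_l)$, gives $u=r_{2l}^{\varepsilon_-}$. So the lines $a_2b_2$ and $a_2b_3$ both contain the two points $a_2$ and $u$. They are therefore equal, which contradicts $b_2\not\sim b_3$.
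\end{proof}

Two pairs in the range $2\leq\alpha<s$ are not covered by Theorems~\ref{thm:exist} and~\ref{thm:finite}. By Remark~\ref{rem:four}, a construction for either of them would have to avoid certain frames throughout.

\begin{question}
Is there an infinite partial geometry with parameters $(4,2)$, or one with parameters $(4,3)$?
\end{question}

\end{document}
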